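\documentclass[11pt,a4paper,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[The sharp $L^p$ range for positivity-preserving Riesz transforms]{The sharp range of $L^p$ estimates for positivity-preserving Riesz transforms related to Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
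We determine, in every dimension $d$, all $a>0$ and $1\le p\le\infty$ for which the Riesz transform $V^a(-\frac12\Delta+V)^{-a}$ is bounded on $L^p(\R^d)$ for every non-negative potential $V$. For $2<p<\infty$ the condition is $a<1/p$ if $d\ge2$ and $a\le1/p$ if $d=1$. On $L^1(\R^2)$ it is $1/2<a\le1$. At the missing endpoint $a=1/p$ we prove an optimal Lorentz space estimate. We also show that, for a locally bounded potential, the $L^\infty$ boundedness of one transform of order $b\ge1$ implies that all transforms of order $a\le b$ are bounded on all $L^p$. This applies, with every $b$, to potentials comparable at infinity to a function $W$ with $|\nabla W|=o(W^{3/2})$.
\end{abstract}

\maketitle

\section{Introduction}

Let $V\in L^1_{\rm loc}(\R^d)$ be non-negative and let $L=-\frac12\Delta+V$. This paper is concerned with the positivity-preserving Riesz transforms
\begin{equation}\label{eq:R}
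R_V^af(x)=V^a(x)L^{-a}f(x)=\frac{V^a(x)}{\Gamma(a)}\int_0^\infty e^{-tL}f(x)\,t^{a-1}\,dt,\qquad a>0.
\end{equation}
Kucharski and Wr\'obel \cite{KW} obtained two kinds of results on these operators. For an arbitrary potential they proved that $R_V^a$ is bounded on $L^p$ if $1<p\le2$ and $a\le1/p$. For potentials of constant, power or exponential order at infinity they proved that every $R_V^a$ is bounded on $L^\infty$ and on $L^1$. We improve both results.

Our main theorem settles the question for arbitrary potentials. Put
\[
N_d(p,a)=\sup\big\{\|R_V^a\|_{L^p\to L^p}\colon 0\le V\in L^1_{\rm loc}(\R^d)\big\}.
\]

\begin{theoremx}\label{thm:A}
Let $a>0$ and $1\le p\le\infty$. Then $N_d(p,a)<\infty$ if and only if the corresponding condition in the following table holds.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
 & p=1 & 1<p\le2 & 2<p<\infty & p=\infty\\ \hline
d=1 & a\le1 & a\le1/p & a\le1/p & \text{never}\\
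d=2 & 1/2<a\le1 & a\le1/p & a<1/p & \text{never}\\
d\ge3 & a=1 & a\le1/p & a<1/p & \text{never}
\end{array}
\]
In all other cases there is a smooth non-negative potential $V$, tending to zero at infinity, for which $R_V^a$ is unbounded on $L^p(\R^d)$.
\end{theoremx}

\noindent The new estimates are the whole column $2<p<\infty$ and the case $d=2$, $p=1$, $1/2<a<1$. The planar $L^1$ bound rests on a version of Hadamard's three circles theorem which takes the potential into account.

The next theorem describes what happens near and at the excluded endpoints. Here $L^{p,r}$ is the Lorentz space and $p'=p/(p-1)$.

\begin{theoremx}\label{thm:B}
Let $0\le V\in L^1_{\rm loc}(\R^d)$ and $2<p<\infty$. Then
\begin{align}
\|R_V^af\|_p&\le 5\,(1-ap)^{-(1-2/p)}\|f\|_p, && 0<a<1/p,\label{eq:B1}\\
\|R_V^{1/p}f\|_p&\le C_p\|f\|_{p,p'},\label{eq:B2}\\
|\{|R_V^af|>\lambda\}|&\le 5\lambda^{-1}\|f\|_1, && 0<a\le1,\quad\lambda>0,\label{eq:B3}
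\end{align}
where $C_p$ depends only on $p$. For each $d\ge2$ the first two estimates are optimal: $N_d(p,a)\approx(1-ap)^{-(1-2/p)}$ as $a\uparrow1/p$, and \eqref{eq:B2} fails if $L^{p,p'}$ is replaced by $L^{p,r}$ with $r>p'$.
\end{theoremx}

We turn to specific classes of potentials. As in \cite{KW}, we say that $V\approx W$ \emph{globally} if $cW\le V\le CW$ a.e.\ outside a compact set, for some constants $0<c<C$.

\begin{theoremx}\label{thm:C}
Let $0\le V\in L^\infty_{\rm loc}(\R^d)$. Assume that $V\approx W$ globally, where $W$ is a positive $C^1$ function on $\R^d$ such that
\begin{equation}\label{eq:W}
\lim_{|x|\to\infty}\frac{|\nabla W(x)|}{W(x)^{3/2}}=0.
\end{equation}
Then $R_V^a$ is bounded on $L^p$ for all $a>0$ and $1\le p\le\infty$.
\end{theoremx}

\noindent This contains the three classes of \cite[Corollaries 4.6 and 5.6]{KW}. It also covers faster growth, such as $\exp(|x|^\alpha)$ or $\exp(\exp|x|)$, and decaying potentials, such as $(1+|x|)^{\alpha}$ with $-2<\alpha<0$. The theorem fails for $\alpha\le-2$, see Proposition \ref{pro:decay}. Hence it is not enough to assume that the quotient in \eqref{eq:W} is bounded.

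In \cite{KW} the $L^1$ estimates require stronger assumptions than the $L^\infty$ estimates. We deduce the $L^1$ part of Theorem \ref{thm:C} from the following principle, which shows that for orders at least one no further assumption is needed.

\begin{theoremx}\label{thm:D}
Let $0\le V\in L^\infty_{\rm loc}(\R^d)$ and assume that $R_V^b$ is bounded on $L^\infty$ for some $b\ge1$. Then $R_V^a$ is bounded on $L^p$ for all $0<a\le b$ and $1\le p\le\infty$. Its norm is bounded in terms of $d$, $a$, $b$ and the $L^\infty$ norm of $R_V^b$.
\end{theoremx}

Let us compare these results with earlier work. The $L^1$ bound for $R_V^1$ is classical, see \cite[Theorem 4.3]{AB}. The estimates in the column $1<p\le2$ of Theorem \ref{thm:A} are \cite[Theorem 2.5]{KW}; for $a=1/2$ see also Sikora \cite{Sik}. They were extended, in the same range, to vector-valued magnetic operators in \cite{ALLOR}. The bound for $d=1$, $p=1$ is a recent theorem of Dziuba\'nski \cite{Dz3}. In \cite{Dz2} he showed that for $d\ge3$ the operator $R_V^{1/2}$ may be unbounded on $L^1$ and on $L^p$, $p>2$. Our counterexamples for $a>1/p$ and for $d\ge3$, $p=1$ are variants of his. The failure on $L^\infty$ for $d\ge3$ is \cite[Proposition 3.2]{KW}. The weak type $(1,1)$ of $R_V^{1/2}$ is also known, see \cite{Sik,Ou}.

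To our knowledge, all previous estimates for $p>2$ restrict the potential. Reverse H\"older classes are treated in \cite{Sh,AB}, polynomials in \cite{Dz1,UZ}, and sums of one-dimensional potentials of power growth, with dimension-free constants, in \cite{Ku}. Conditions of the form $|\nabla V|\le cV^{3/2}$ come from the theory of separation, that is, from the case $a=1$, $1<p<\infty$; see Everitt and Giertz \cite{EG} and Okazawa \cite{Ok}. From \cite{KW} we take the use of the Feynman--Kac formula and the reduction of the endpoint bounds to estimates for $L^{-a}\ind{}$ and $L^{-a}(V^a)$.

The paper is organized as follows. Section \ref{sec:gen} contains the definitions and the proofs of \eqref{eq:B1}--\eqref{eq:B3}. In Section \ref{sec:low} we prove the estimates which are particular to dimensions one and two. In Section \ref{sec:cex} we construct the counterexamples and complete the proofs of Theorems \ref{thm:A} and \ref{thm:B}. Section \ref{sec:linf} gives the $L^\infty$ part of Theorem \ref{thm:C}. Theorem \ref{thm:D} and the rest of Theorem \ref{thm:C} are proved in Section \ref{sec:l1}.

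\subsection*{Notation}
A \emph{potential} is a locally integrable Borel function $V\colon\R^d\to[0,\infty)$. The symbol $\|\cdot\|_p$ is used for the norm of a function in $L^p=L^p(\R^d)$ and for the norm of an operator on $L^p$. The Lorentz quasi-norm $\|f\|_{p,r}$ is the norm of $\lambda|\{|f|>\lambda\}|^{1/p}$ in $L^r((0,\infty),d\lambda/\lambda)$. We write $\ind{E}$ for the indicator of $E$, $\ind{}$ for the constant function $1$, and $B(x,r)$ for a closed ball. We set $0\cdot\infty=0$.

The heat semigroup is $H_t=e^{t\Delta/2}$ and its kernel is $\gamma_t(x)=(2\pi t)^{-d/2}e^{-|x|^2/(2t)}$. Under $\P_x$, with expectation $\E_x$, the process $X_t$ is the standard Brownian motion started at $x$. For an open set $D$ we let $\tau_D=\inf\{t\ge0\colon X_t\notin D\}$.

We write $A\lesssim B$ if $A\le CB$, and $A\approx B$ if $A\lesssim B\lesssim A$. Unless stated otherwise, the constant may depend on the dimension and on the exponents, but not on $V$.

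\section{Definitions and dimension-free results on $L^p$}\label{sec:gen}

The operator $L$ is defined by its quadratic form. Its semigroup is given by the Feynman--Kac formula \cite[Theorem 6.2]{Si}
\begin{equation}\label{eq:FK}
e^{-tL}f(x)=\E_x\big[e_V(t)f(X_t)\big],\qquad e_V(t)=\exp\Big(-\int_0^tV(X_s)\,ds\Big).
\end{equation}
We use \eqref{eq:FK} and \eqref{eq:R} to define $e^{-tL}f(x)$, $L^{-a}f(x)$ and $R_V^af(x)$, with values in $[0,\infty]$, for all $x$ and all Borel $f\ge0$. Norms of $R_V^a$ are computed on such functions, which by monotone convergence agrees with the definitions in \cite{KW}. In particular $\|R_V^a\|_\infty=\|R_V^a\ind{}\|_\infty$. \emph{From now on $f$ is always non-negative.} Almost surely Brownian motion spends no time in a given null set, so changing $V$ on such a set does not affect \eqref{eq:FK}.

We shall use three known estimates, valid for every potential:
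\begin{equation}\label{eq:known}
\|R_V^1\|_1\le1,\qquad\|R_V^{1/2}\|_2\le1,\qquad\|R_V^a\|_p<\infty\quad(1<p\le2,\ a\le1/p).
\end{equation}
See \cite[Theorem 4.3]{AB} and \cite[Proposition 2.3 and Theorem 2.5]{KW}.

If $V_n=\min(V,n)\ind{B(0,n)}$, then \eqref{eq:FK} shows that
\begin{equation}\label{eq:trunc}
R_{V_n}^af\ge V_n^aL^{-a}f,\qquad V_n^aL^{-a}f\uparrow R_V^af.
\end{equation}
Thus in the definition of $N_d(p,a)$ it suffices to consider bounded potentials with compact support.

Suppose that $V$ is locally bounded. Then $e^{-tL}$ has a symmetric, jointly continuous kernel $0\le k_t(x,y)\le\gamma_t(x-y)$, see \cite[Section 1.3]{Sz}. By Fatou's lemma $L^{-a}(V^a)$ is lower semicontinuous, so its supremum equals its essential supremum. Tonelli's theorem now gives
\begin{equation}\label{eq:dual}
\|R_V^a\|_1=\sup_{x\in\R^d}L^{-a}(V^a)(x).
\end{equation}
The function
\[
u(t,x)=e^{-tL}\ind{}(x)=\E_x[e_V(t)]
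\]
is continuous and non-increasing in $t$, with $u(0,x)=1$. From
\begin{equation}\label{eq:path}
1-e_V(t)=\int_0^tV(X_s)e_V(s)\,ds=\int_0^tV(X_s)e^{-\int_s^tV(X_r)\,dr}\,ds
\end{equation}
and the Markov property we get, for $s<t$ and bounded $g\ge0$,
\begin{align}
u(s,x)-u(t,x)&=\int_s^te^{-rL}V(x)\,dr,\label{eq:du}\\
H_tg-e^{-tL}g&=\int_0^tH_s\big(Ve^{-(t-s)L}g\big)\,ds.\label{eq:duh}
\end{align}

Finally, let $Mf=\sup_{T>0}T^{-1}\int_0^TH_tf\,dt$. Hopf's maximal ergodic theorem for positive contractions of $L^1$ and $L^\infty$ (see \cite[Section 1.6]{Kr}; continuous time follows by Riemann sums) gives
\begin{equation}\label{eq:hopf}
|\{Mf>\lambda\}|\le\lambda^{-1}\|f\|_1,\qquad\|Mf\|_p\le p'\|f\|_p\quad(1<p<\infty).
\end{equation}

The estimates of Theorem \ref{thm:B} come from pointwise inequalities. To obtain them we split the integral in \eqref{eq:R}, as in Hedberg's treatment of Riesz potentials \cite{He}.

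\begin{lemma}\label{lem:point}
Let $V$ be a potential, let $2<p<\infty$ and let $E$ be a Borel set. Then
\begin{align}
\Gamma(a+1)R_V^af&\le Mf+aR_V^1f,&&0<a\le1,\label{eq:p1}\\
\Gamma(a+1)R_V^af&\le Mf+a\pi^{1/p}\Big(\frac{p-2}{1-ap}\Big)^{1-2/p}\big(R_V^{1/2}(f^{p/2})\big)^{2/p},&&0<a<1/p,\label{eq:p2}\\
R_V^{1/p}\ind{E}&\le C_p\big(R_V^{1/2}\ind{E}\big)^{2/p}.\label{eq:p3}
\end{align}
\end{lemma}

\begin{proof}
Fix $x$ with $V(x)>0$ and let $T=1/V(x)$. For $a\le1$ the function $t^{a-1}\ind{(0,T)}(t)$ is non-increasing, so it is a superposition of indicators of intervals $(0,s)$. Since $e^{-tL}f\le H_tf$, it follows that
\[
aV(x)^a\int_0^Te^{-tL}f(x)\,t^{a-1}\,dt\le aV(x)^aMf(x)\int_0^Tt^{a-1}\,dt=Mf(x).
\]
For $t\ge T$ we have $V(x)^at^{a-1}\le V(x)$, which proves \eqref{eq:p1}.

By Jensen's inequality $e^{-tL}f\le(e^{-tL}f^{p/2})^{2/p}$. Hence, for $a<1/p$, H\"older's inequality yields
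\begin{align*}
\int_T^\infty e^{-tL}f(x)\,t^{a-1}\,dt
&\le\Big(\int_T^\infty t^{\frac{ap-p+1}{p-2}}\,dt\Big)^{1-2/p}\Big(\int_0^\infty e^{-tL}(f^{p/2})(x)\,t^{-1/2}\,dt\Big)^{2/p}\\
&=\Big(\frac{p-2}{1-ap}\Big)^{1-2/p}T^{a-1/p}\big(\sqrt\pi\,L^{-1/2}(f^{p/2})(x)\big)^{2/p}.
\end{align*}
As $V(x)^aT^{a-1/p}=V(x)^{1/p}$, we obtain \eqref{eq:p2}.

For \eqref{eq:p3} let $J=\int_0^\infty e^{-tL}\ind{E}(x)\,t^{-1/2}\,dt$. We may assume that $0<J<\infty$. Splitting at $t=J^2$ and using $e^{-tL}\ind{E}\le1$ we get
\[
\int_0^\infty e^{-tL}\ind{E}(x)\,t^{1/p-1}\,dt\le pJ^{2/p}+(J^2)^{1/p-1/2}J=(p+1)J^{2/p}.
\]
It remains to multiply by $V(x)^{1/p}$.
\end{proof}

\begin{pro}\label{pro:B}
The estimates \eqref{eq:B1}, \eqref{eq:B2} and \eqref{eq:B3} hold for every potential.
\end{pro}

\begin{proof}
Recall that $\Gamma(a+1)\ge4/5$. Thus \eqref{eq:B3} follows from \eqref{eq:p1}, \eqref{eq:known} and \eqref{eq:hopf}. If $a<1/p<1/2$, then $a(p-2)^{1-2/p}\le ap\le1$ and $\|(R_V^{1/2}(f^{p/2}))^{2/p}\|_p\le\|f\|_p$. So \eqref{eq:p2} gives
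\[
\|R_V^a\|_p\le\tfrac54\big(2+\sqrt\pi\,(1-ap)^{-(1-2/p)}\big),
\]
which implies \eqref{eq:B1}.

To prove \eqref{eq:B2} take $f\in L^{p,p'}$ and let $E_j=\{2^j<f\le2^{j+1}\}$, $j\in\Z$. We discard the sets of measure zero and put
\[
\alpha_j=2^j|E_j|^{1/p},\qquad g_j=\alpha_j^{p'/2}|E_j|^{-1/2}\ind{E_j},\qquad S=\sum_j\alpha_j^{p'}.
\]
Then $S^{1/p'}\le C_p\|f\|_{p,p'}$, and $g=\sum_jg_j$ satisfies $\|g\|_2^2=S$. By \eqref{eq:p3}, the identity $1-p'/p=p'(1-2/p)$ and H\"older's inequality,
\[
R_V^{1/p}f\le C_p\sum_j2^j\big(R_V^{1/2}\ind{E_j}\big)^{2/p}
=C_p\sum_j\alpha_j^{p'(1-2/p)}\big(R_V^{1/2}g_j\big)^{2/p}
\le C_pS^{1-2/p}\big(R_V^{1/2}g\big)^{2/p}.
\]
By \eqref{eq:known} the right-hand side has $L^p$ norm at most $C_pS^{1-2/p}S^{1/p}=C_pS^{1/p'}$.
\end{proof}

\section{Endpoint results in dimensions one and two}\label{sec:low}

In this section all potentials are bounded, compactly supported and not a.e.\ zero. By \eqref{eq:trunc} this is no restriction.

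We begin with $d=1$. Call a compact interval $I$ \emph{critical} if $|I|\int_IV=1$. Intervals of this kind were used by Czaja and Zienkiewicz \cite{CZ} and in \cite{Dz3}, where the next lemma appears with the square root of our bound. We need the full power in order to treat all $p>2$ at once.

\begin{lemma}\label{lem:surv}
Let $d=1$ and let $I$ be a critical interval of length $\ell$. Then $u(t,x)\lesssim\ell/\sqrt t$ for $x\in I$ and $t>0$.
\end{lemma}

\begin{proof}
We may assume that $t\ge\ell^2$. Let $\mu=\sqrt{2/t}$ and
\[
v(x)=\frac1t\int_0^\infty e^{-s/t}u(s,x)\,ds\ge(1-e^{-1})u(t,x).
\]
The Laplace transform of \eqref{eq:duh} with $g=\ind{}$ reads
\[
1-v(x)=\frac1\mu\int_\R e^{-\mu|x-y|}V(y)v(y)\,dy.
\]
Differentiating we get $|v'|\le\mu(1-v)\le\mu$. Taking $x\in I$ we also get $1\ge(\mu\ell)^{-1}e^{-\mu\ell}\min_Iv$. Therefore $\max_Iv\le\mu\ell(e^{\mu\ell}+1)$, and the lemma follows because $\mu\ell\le\sqrt2$.
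\end{proof}

\begin{pro}\label{pro:d1}
If $2<p<\infty$, then $N_1(p,1/p)<\infty$.
\end{pro}

\begin{proof}
Let $x_0=\min\supp V$. As long as $\int_{x_j}^\infty V>0$, choose $x_{j+1}$ so that $I_j=[x_j,x_{j+1}]$ is critical. Since $|I_j|\ge\|V\|_\infty^{-1/2}$, the process stops, and $V=0$ a.e.\ outside the union of the $I_j$.

Let $\mathcal M$ be the uncentered Hardy--Littlewood maximal operator. For $g\ge0$ we have $\int_{y-s}^{y+s}g\le(2s+|y-z|)\mathcal Mg(z)$. Integrating this against $-\gamma_t'(s)\,ds$ over $(0,\infty)$ gives
\begin{equation}\label{eq:HM}
H_tg(y)\le\big(1+|y-z|/\sqrt t\big)\mathcal Mg(z),\qquad y,z\in\R.
\end{equation}
Fix $r\in(p/2,p)$ and $\theta\in(2/p,1)$, and put $F=(\mathcal M(f^r))^{1/r}\ge\mathcal Mf$. Let $x,z\in I_j$ and $\ell=|I_j|$. If $t\le\ell^2$, then by \eqref{eq:HM}
\[
e^{-tL}f(x)\le\big(H_t(f^r)(x)\big)^{1/r}\lesssim(\ell/\sqrt t)^{1/r}F(z).
\]
If $t>\ell^2$, then \eqref{eq:HM}, H\"older's inequality and Lemma \ref{lem:surv} give
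\begin{align*}
e^{-tL}f(x)&\le\E_x\big[e_V(t/2)H_{t/2}f(X_{t/2})\big]\lesssim F(z)\,\E_x\big[e_V(t/2)\big(1+|X_{t/2}-x|/\sqrt t\big)\big]\\
&\lesssim F(z)\,u(t/2,x)^\theta\lesssim(\ell/\sqrt t)^\theta F(z).
\end{align*}
Since $1/(2r)<1/p<\theta/2$, integration against $t^{1/p-1}\,dt$ leads to $L^{-1/p}f(x)\lesssim\ell^{2/p}F(z)$. Consequently
\[
\int_{I_j}V\,(L^{-1/p}f)^p\lesssim\ell^{-1}\ell^2\inf_{I_j}F^p\le\int_{I_j}F^p.
\]
We sum over $j$ and use the boundedness of $\mathcal M$ on $L^{p/r}$.
\end{proof}

The next result is due to Dziuba\'nski. For completeness we include a short version of his argument.

\begin{pro}[\cite{Dz3}]\label{pro:dz}
If $0<a\le1$, then $N_1(1,a)<\infty$.
\end{pro}

\begin{proof}
Fix $x$ and let $I$ be the critical interval centered at $x$, of length $\ell$. Then
\[
1-u(t,x)\le\P_x\Big(\sup_{s\le t}|X_s-x|>\ell/2\Big)+\int_0^tH_s(V\ind{I})(x)\,ds\lesssim\sqrt t/\ell.
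\]
Together with H\"older's inequality, \eqref{eq:du} and Lemma \ref{lem:surv}, this gives
\[
\int_{2^k}^{2^{k+1}}e^{-tL}(V^a)(x)\,t^{a-1}\,dt\le\big(u(2^k,x)-u(2^{k+1},x)\big)^a\lesssim\min\big(2^{k/2}/\ell,\ \ell/2^{k/2}\big)^a.
\]
Now sum over $k\in\Z$ and apply \eqref{eq:dual}.
\end{proof}

In the plane we use a decomposition into annuli, together with the following stopping inequality.

\begin{lemma}\label{lem:stop}
Let $0<a\le1$, let $D$ be a bounded open set and let $g\ge0$ vanish on $D$. Then
\[
L^{-a}g(x)\le\E_x[e_V(\tau_D)]\,\sup_{\partial D}L^{-a}g,\qquad x\in D.
\]
\end{lemma}

\begin{proof}
We have $\Gamma(a)L^{-a}g(x)=\E_x\int_{\tau_D}^\infty e_V(t)g(X_t)\,t^{a-1}\,dt$. Estimate $t^{a-1}$ by $(t-\tau_D)^{a-1}$ and apply the strong Markov property at $\tau_D$.
\end{proof}

\begin{theorem}\label{thm:d2}
If $1/2<a<1$, then $N_2(1,a)<\infty$.
\end{theorem}

\begin{proof}
By \eqref{eq:dual} and translation it suffices to show that $L^{-a}(V^a)(0)\lesssim1$. For $s\in\R$ and $k\in\Z$ let
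\[
U_s=\{|y|<e^s\},\qquad A_k=\{e^{k-1/2}\le|y|<e^{k+1/2}\},\qquad D_k=\{e^{k-1}<|y|<e^{k+1}\}.
\]
Put $V_k=V\ind{A_k}$, $L_k=-\frac12\Delta+V_k$ and
\[
h_k(y)=\E_y[e_{V_k}(\tau_{D_k})],\qquad w_k=\int V_kh_k,\qquad q_k=\E_0[e_V(\tau_{U_k})].
\]
Let $G_k$ be the Green function of $-\frac12\Delta$ in $D_k$. Planar Green functions are invariant under dilations, so $G_k\ge c_0$ on $A_k\times A_k$ with an absolute constant $c_0>0$. By \eqref{eq:path} with $t=\tau_{D_k}$ and the Markov property,
\begin{equation}\label{eq:hk}
1-h_k(y)=\int G_k(y,z)V_k(z)h_k(z)\,dz\ge c_0w_k,\qquad y\in A_k.
\end{equation}
In particular $w_k\le1/c_0$. We shall prove that
\begin{equation}\label{eq:ann}
L^{-a}(V_k^a)(0)\lesssim q_{k-2}\,w_k^a,\qquad k\in\Z,
\end{equation}
and
\begin{equation}\label{eq:circ}
q_n\Big(1+2c_0\sum_{k<n}(n-k)w_k\Big)\le1,\qquad n\in\Z.
\end{equation}

Let us first see that these imply the theorem. Put $S_n=\sum_{k\le n}w_k^a$. By H\"older's inequality
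\[
S_{n+2}\le3c_0^{-a}+\Big(\sum_{k<n}(n-k)w_k\Big)^a\Big(\sum_{j\ge1}j^{-a/(1-a)}\Big)^{1-a}.
\]
The last series converges because $a>1/2$. As $q_n>0$, it follows from \eqref{eq:circ} that $S_{n+2}$ is finite and $q_n\lesssim(1+S_{n+2})^{-1/a}$. Now \eqref{eq:ann} gives
\[
L^{-a}(V^a)(0)\lesssim\sum_{k\in\Z}\frac{S_k-S_{k-1}}{(1+S_k)^{1/a}}\le\int_0^\infty\frac{ds}{(1+s)^{1/a}}=\frac a{1-a}.
\]

{\bf Proof of \eqref{eq:ann}.} Lemma \ref{lem:stop} with $D=U_{k-2}$ and the inequality $V\ge V_k$ give
\[
L^{-a}(V_k^a)(0)\le q_{k-2}\sup_{|y|=e^{k-2}}L_k^{-a}(V_k^a)(y).
\]
The kernel $K$ of $L_k^{-a}$ is symmetric and lower semicontinuous. Since $a<1$, the Gaussian bound gives $K(y,z)\lesssim|y-z|^{2a-2}$. Let $z\in A_k$ and let $g\ge0$ vanish outside $U_{k-3/2}$. The distance from this disc to $\partial D_k$ is comparable to $e^k$. So Lemma \ref{lem:stop}, applied to $L_k$ and $D_k$, shows that
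\[
\int K(z,y)g(y)\,dy\lesssim h_k(z)\,e^{(2a-2)k}\|g\|_1.
\]
Thus $K(z,y)\lesssim h_k(z)e^{(2a-2)k}$ for a.e.\ $y\in U_{k-3/2}$, and by lower semicontinuity for all such $y$. Using symmetry, $h_k\le h_k^a$ and H\"older's inequality we conclude that, for $|y|=e^{k-2}$,
\[
L_k^{-a}(V_k^a)(y)\lesssim e^{(2a-2)k}\int_{A_k}(V_kh_k)^a\le e^{(2a-2)k}|A_k|^{1-a}w_k^a\lesssim w_k^a.
\]

{\bf Proof of \eqref{eq:circ}.} Fix $n$. For $|y|\le e^n$ and $k\le n$ put
\[
\psi(y)=\E_y[e_V(\tau_{U_n})],\qquad m_k=\sup_{|y|=e^k}\psi(y).
\]
By the strong Markov property $\psi\le m_k$ in $U_k$. Hence $q_n=\psi(0)\le m_{k-1}\le m_k\le m_n=1$.

Let $k<n$, $|y|=e^k$ and $\tau=\tau_{D_k}$. Define the random variable $Z$ to be $m_{k\pm1}$ on the event $|X_\tau|=e^{k\pm1}$. Both events have $\P_y$-probability $1/2$, since $\log|\cdot|$ is harmonic in $D_k$. Moreover $Z\ge q_n$. By the strong Markov property and \eqref{eq:hk},
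\begin{align*}
\psi(y)&\le\E_y[e_{V_k}(\tau)Z]=\E_y[Z]-\E_y[(1-e_{V_k}(\tau))Z]\\
&\le\frac{m_{k-1}+m_{k+1}}2-q_n(1-h_k(y))\le\frac{m_{k-1}+m_{k+1}}2-c_0q_nw_k.
\end{align*}
Taking the supremum over $y$ we arrive at the three circles inequality
\[
(m_{k+1}-m_k)-(m_k-m_{k-1})\ge2c_0q_nw_k,\qquad k<n.
\]
The differences $m_k-m_{k-1}$ are non-negative, so $m_{j+1}-m_j\ge2c_0q_n\sum_{k\le j}w_k$ for $j<n$. Summing over $j<n$ gives $1-q_n\ge2c_0q_n\sum_{k<n}(n-k)w_k$, which is \eqref{eq:circ}.
\end{proof}

\section{Counterexamples and the sharp range}\label{sec:cex}

We first show that it is enough to disprove uniform bounds, and to do so in the lowest relevant dimension.

\begin{lemma}\label{lem:glue}
Let $a>0$ and $1\le p\le\infty$.
\begin{enumerate}
\item We have $N_d(p,a)\le N_{d+1}(p,a)$.
\item If $N_d(p,a)=\infty$, then $R_V^a$ is unbounded on $L^p(\R^d)$ for some smooth potential $V$ tending to zero at infinity.
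\end{enumerate}
For $p<\infty$ both statements also hold for the norms from $L^{p,r}$ to $L^p$.
\end{lemma}

\begin{proof}
(1) Given $V$ and $f$ on $\R^d$ and $n>1$, let $\tilde V(x,s)=V(x)$ and $\tilde f(x,s)=f(x)\ind{[-n,n]}(s)$. The norm of $\tilde f$ is $(2n)^{1/p}$ times that of $f$. For $|s|\le n-\sqrt n$ the independence of the coordinates of Brownian motion gives
\[
R_{\tilde V}^a\tilde f(x,s)\ge\frac{V(x)^a}{\Gamma(a)}\int_0^\infty e^{-tL}f(x)\,\P_0\big(|X_t^1|\le\sqrt n\big)\,t^{a-1}\,dt.
\]
The right-hand side increases to $R_V^af(x)$ as $n\to\infty$, and the claim follows.

(2) For each $n$ there are $V_n$ and $f_n$ with $\|R_{V_n}^af_n\|_p>n\|f_n\|_p$. By \eqref{eq:trunc} we may take $V_n$ bounded and compactly supported. Its mollifications converge to it boundedly and a.e., so by \eqref{eq:FK} and Fatou's lemma we may take $V_n\in C_c^\infty$. The inequality is preserved when $(V_n,f_n)$ is replaced by $(\lambda^2V_n(\lambda\,\cdot),f_n(\lambda\,\cdot))$. Hence we may also assume that $V_n\le1/n$.

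By monotone convergence there is an open ball $D_n\supseteq\supp V_n$ such that the inequality persists when the expectation in \eqref{eq:FK} is restricted to $\{\tau_{D_n}>t\}$. Translate the triples $(V_n,f_n,D_n)$ so that the balls are at mutual distance at least $1$, and let $V=\sum_nV_n$. Since $V=V_n$ on $D_n$, we have $\|R_V^af_n\|_p>n\|f_n\|_p$ for all $n$.

Neither argument changes if $\|f\|_p$ is replaced by $\|f\|_{p,r}$.
\end{proof}

All our examples use the inequality $1-e_V(t)\le\int_0^tV(X_s)\,ds$, in the form
\begin{equation}\label{eq:low}
e^{-tL}\ind{E}(x)\ge\P_x(X_t\in E)-\int_0^tH_sV(x)\,ds.
\end{equation}
Let $E_k=\{2^k\le|y|<2^{k+1}\}$, $k\ge1$. By scaling there is $\eta>0$, depending only on $d$, such that $\P_x(X_t\in E_k)\ge2\eta$ for $|x|\le1$ and $4^k\le t\le4^{k+1}$. So for $|x|\le1$ we deduce from \eqref{eq:low} that
\begin{equation}\label{eq:low2}
\int_0^{4^{n+1}}H_sV(x)\,ds\le\eta\quad\Longrightarrow\quad L^{-a}\ind{E_k}(x)\ge\frac{\eta\,4^{ka}}{\Gamma(a)}\quad\text{for }1\le k\le n.
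\end{equation}

\begin{pro}\label{pro:cex1}
If $1\le p\le\infty$ and $a>1/p$, then $N_1(p,a)=\infty$.
\end{pro}

\begin{proof}
Let $V=n\ind{[0,1/n]}$ and $f=\ind{[-2,2]}$. Then $H_sV\le(2\pi s)^{-1/2}$. By \eqref{eq:low} there is $t_0>0$, independent of $n$, such that $e^{-tL}f\ge1/2$ on $[0,1]$ for $t\le t_0$. Hence $\|R_V^af\|_p\gtrsim n^{a-1/p}$.
\end{proof}

\begin{pro}\label{pro:cex2}
Let $2<p<\infty$. Then $N_2(p,a)\ge c_p(1-ap)^{-(1-2/p)}$ for $1/(2p)\le a<1/p$, with $c_p>0$. If $r>p'$, then the norms of $R_V^{1/p}\colon L^{p,r}(\R^2)\to L^p(\R^2)$ are not bounded uniformly in $V$. In particular $N_2(p,1/p)=\infty$.
\end{pro}

\begin{proof}
In this proof the implicit constants do not depend on $a$. Let
\[
V=\frac cn\ind{B(0,1)},\qquad f=\sum_{k=1}^n4^{-k/p}\ind{E_k}.
\]
The function $\lambda|\{f>\lambda\}|^{1/p}$ vanishes for $\lambda\ge1$ and is $\lesssim\min(1,4^{n/p}\lambda)$. Thus $\|f\|_{p,r}\lesssim n^{1/r}$, and in particular $\|f\|_p\lesssim n^{1/p}$.

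Since $H_s\ind{B(0,1)}\le\min(1,1/(2s))$, the hypothesis of \eqref{eq:low2} holds for all $n$ if $c$ is a small absolute constant. If $1/(2p)\le a\le1/p$ and $n(1-ap)\le1$, we obtain
\[
R_V^af(x)\gtrsim n^{-a}\sum_{k=1}^n4^{-k(1/p-a)}\gtrsim n^{1/p'},\qquad|x|\le1.
\]
For $a<1/p$ we take $n=\lfloor(1-ap)^{-1}\rfloor$, and for $a=1/p$ we let $n\to\infty$.
\end{proof}

\begin{pro}\label{pro:cex3}
We have $N_2(1,a)=\infty$ for $0<a\le1/2$, and $N_3(1,a)=\infty$ for $0<a<1$.
\end{pro}

\begin{proof}
Let $V=\sum_{k=1}^nv_k4^{-k}\ind{E_k}$ with $0<v_k\le1$. If the hypothesis of \eqref{eq:low2} holds at $x=0$, then by \eqref{eq:dual}
\[
\|R_V^a\|_1\ge L^{-a}(V^a)(0)\gtrsim\sum_{k=1}^nv_k^a.
\]

If $d=3$, then $\int_0^\infty\gamma_s(y)\,ds=(2\pi|y|)^{-1}$, so $\int_0^\infty H_sV(0)\,ds\lesssim\sum_kv_k$. We may therefore take $v_k=c/n$ with a small constant $c$, which gives $\|R_V^a\|_1\gtrsim n^{1-a}$.

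If $d=2$, then $\int_0^{4^{n+1}}\gamma_s(y)\,ds\lesssim n+1-k$ for $y\in E_k$, $k\le n$. Hence
\[
\int_0^{4^{n+1}}H_sV(0)\,ds\lesssim\sum_{k=1}^n(n+1-k)v_k.
\]
This time we take $v_k=c\,\sigma_n^{-1}(n+1-k)^{-2}$, where $\sigma_n=\sum_{j=1}^n1/j$. For $a\le1/2$ we get $\sum_kv_k^a\ge\sum_kv_k^{1/2}=(c\sigma_n)^{1/2}$, which tends to infinity.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
By \eqref{eq:known} and Lemma \ref{lem:glue}\,(2), $N_d(p,a)$ is finite for $p=a=1$ and for $1<p\le2$, $a\le1/p$. The remaining entries of the table are covered by Propositions \ref{pro:B}, \ref{pro:d1}, \ref{pro:dz} and Theorem \ref{thm:d2}.

Propositions \ref{pro:cex1}--\ref{pro:cex3} and Lemma \ref{lem:glue}\,(1) show that $N_d(p,a)=\infty$ in all other cases. Lemma \ref{lem:glue}\,(2) then provides a single smooth counterexample. This proves Theorem \ref{thm:A}.

Theorem \ref{thm:B} follows from Propositions \ref{pro:B} and \ref{pro:cex2} and Lemma \ref{lem:glue}.
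\end{proof}

\section{$L^\infty$ boundedness under a gradient condition}\label{sec:linf}

Our aim here is to show that $L^{-a}\ind{}\le CW^{-a}$ under the assumptions of Theorem \ref{thm:C}. In this section constants may depend on $V$ and $W$. We first construct a slowly varying time scale on which the semigroup loses most of its mass.

Let $Y=1+\sup_{s\le1}|X_s|$, considered under $\P_0$. This random variable has finite moments of all orders. Suppose that $K\ge1$, that $\rho>0$ is a $K^{-1/2}$-Lipschitz function on $\R^d$, and put $t_x=K\rho(x)^2$. Then
\begin{equation}\label{eq:Y}
\sup_{s\le t_x}\rho(X_s)\le\rho(x)Y_x,\qquad\text{where }Y_x=1+t_x^{-1/2}\sup_{s\le t_x}|X_s-x|.
\end{equation}
Under $\P_x$ the variable $Y_x$ has the same law as $Y$.

\begin{lemma}\label{lem:rho}
Let $V$ satisfy the assumptions of Theorem \ref{thm:C} and let $\varepsilon>0$. There are $K\ge1$ and a positive $K^{-1/2}$-Lipschitz function $\rho$ such that $V\rho^2\in L^\infty$ and $u(t_x,x)\le\varepsilon$ for all $x\in\R^d$.
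\end{lemma}

\begin{proof}
Choose $K$ so that $\E_0\exp(-K/(2Y^2))\le\varepsilon/2$, and let $\kappa=K^{-1/2}$. We may multiply $W$ by a constant and change $V$ on a null set. So by \eqref{eq:W} we may assume that, for some $R>0$,
\[
W\le V\le CW\quad\text{and}\quad|\nabla(W^{-1/2})|\le\kappa\qquad\text{outside }B(0,R).
\]
Let $\Lambda$ be so large that $\Lambda-\kappa R>W^{-1/2}$ on $B(0,R)$, and define
\[
\rho(x)=\max\big(W(x)^{-1/2},\ \Lambda-\kappa|x|\big).
\]
This function is locally Lipschitz with $|\nabla\rho|\le\kappa$ a.e., hence it is $\kappa$-Lipschitz. It equals $W^{-1/2}$ outside a compact set, so $V\rho^2\in L^\infty$. Also $V\ge\rho^{-2}$ outside $B(0,R)$.

Let $\vartheta=t_x^{-1}\int_0^{t_x}\ind{B(0,R)}(X_s)\,ds$. By \eqref{eq:Y} we have $\int_0^{t_x}V(X_s)\,ds\ge(1-\vartheta)K/Y_x^2$, whence
\[
u(t_x,x)\le\varepsilon/2+\P_x(\vartheta>1/2).
\]
If $\rho(x)>\sqrt\Lambda$, then
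\[
\P_x(\vartheta>1/2)\le2\E_x[\vartheta]\le\frac2{t_x}\int_0^{t_x}\frac{2R}{\sqrt{2\pi s}}\,ds\le\frac{4R}{\sqrt\Lambda}.
\]
If $\rho(x)\le\sqrt\Lambda$, we use \eqref{eq:Y} and the bound $\rho\ge\Lambda-\kappa R$ on $B(0,R)$ to get
\[
\P_x(\vartheta>0)\le\P_0\big(Y\ge(\Lambda-\kappa R)/\sqrt\Lambda\big).
\]
Both bounds are less than $\varepsilon/2$ for large $\Lambda$.
\end{proof}

\begin{theorem}\label{thm:linf}
Under the assumptions of Theorem \ref{thm:C}, $R_V^a$ is bounded on $L^\infty$ for every $a>0$.
\end{theorem}

\begin{proof}
Choose $\varepsilon>0$ with $2^a(\varepsilon\,\E_0[Y^{4a}])^{1/2}\le1/2$ and take $K$ and $\rho$ from Lemma \ref{lem:rho}. For $n,\delta>0$ let
\[
m(x)=a\int_0^nu(t,x)\,t^{a-1}\,dt,\qquad S=\sup_{x\in\R^d}\frac{m(x)}{\rho(x)^{2a}+\delta}\le\frac{n^a}\delta.
\]
For $t\ge2t_x$ we have $u(t,x)=\E_x[e_V(t_x)u(t-t_x,X_{t_x})]$ and $t^{a-1}\le2^a(t-t_x)^{a-1}$. Using \eqref{eq:Y}, and then the Cauchy--Schwarz inequality with $\E_x[e_V(t_x)^2]\le u(t_x,x)\le\varepsilon$, we obtain
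\begin{align*}
m(x)&\le(2t_x)^a+2^a\E_x\big[e_V(t_x)m(X_{t_x})\big]\\
&\le\big(\rho(x)^{2a}+\delta\big)\Big((2K)^a+2^aS\,\E_x\big[e_V(t_x)Y_x^{2a}\big]\Big)
\le\big(\rho(x)^{2a}+\delta\big)\big((2K)^a+S/2\big).
\end{align*}
Hence $S\le2(2K)^a$. Letting $\delta\to0$ and $n\to\infty$ gives $\Gamma(a+1)R_V^a\ind{}\le2(2KV\rho^2)^a$, and the right-hand side is in $L^\infty$.
\end{proof}

The next proposition shows that the exponent $-2$ is the exact threshold for potentials of power type.

\begin{pro}\label{pro:decay}
Let $V$ be a potential, not a.e.\ zero, such that $V(x)\le C(1+|x|)^{-2}$. Then $R_V^a$ is unbounded on $L^\infty$ for all sufficiently large $a$.
\end{pro}

\begin{proof}
Let $k\ge0$ and suppose that $X^1_{4^k}\ge2^k$. Consider the event that $X_s^1\ge2^{k-1}$ for $4^k\le s\le4^{k+1}$ and $X^1_{4^{k+1}}\ge2^{k+1}$. By scaling, its probability conditioned on the path up to time $4^k$ is at least an absolute constant $q>0$. On this event $\int_{4^k}^{4^{k+1}}V(X_s)\,ds\le12C$. The Markov property gives
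\[
u(4^n,x)\ge e^{-C}\,\P_x(X_1^1\ge1)\,(qe^{-12C})^n.
\]
Thus $L^{-a}\ind{}=\infty$ everywhere as soon as $4^aqe^{-12C}\ge1$.
\end{proof}

\section{$L^1$ boundedness as a consequence of $L^\infty$ boundedness}\label{sec:l1}

Throughout this section $V$ and $b\ge1$ are as in Theorem \ref{thm:D}, $V$ is not a.e.\ zero, and $0<a\le b$. Put $A=\max(1,\Gamma(b+1)\|R_V^b\|_\infty)$. Implicit constants depend only on $d$, $a$, $b$ and $A$.

After setting $V=0$ on a null set we may assume that $V$ is locally bounded and that $\Gamma(b+1)R_V^b\ind{}\le A$ everywhere. Since $u$ is non-increasing in $t$, this gives $(tV(x))^bu(t,x)\le A$. As $u\le1\le A$, it follows that
\begin{equation}\label{eq:A}
(tV(x))^\alpha u(t,x)\le A,\qquad0<\alpha\le b,\quad t>0,\quad x\in\R^d.
\end{equation}
The first lemma transfers this decay to the heat kernel without any loss in the exponent.

\begin{lemma}\label{lem:ker}
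For $t>0$ and $x,y\in\R^d$ we have
\[
(tV(y))^ak_t(x,y)\lesssim t^{-d/2}e^{-|x-y|/\sqrt t}.
\]
\end{lemma}

\begin{proof}
Fix $y$ and let $\Phi(t)=\E_y[e_V(t)e^{|X_t-y|/\sqrt t}]$. Then $\Phi\le C_1:=\E_0[e^{|X_1|}]$. By the independence of increments and the Cauchy--Schwarz inequality,
\[
\Phi(t)\le C_1\E_y\big[e_V(t/4)e^{|X_{t/4}-y|/\sqrt t}\big]\le C_1u(t/4,y)^{1/2}\Phi(t/4)^{1/2}.
\]
By \eqref{eq:A} the finite number $S=\sup_{t\le n}(tV(y))^a\Phi(t)$ satisfies $S\le4^aC_1A^{1/2}S^{1/2}$. Since $n$ is arbitrary, $(tV(y))^a\Phi(t)\le16^aC_1^2A$ for all $t>0$.

Next, $k_t(z,x)\le\gamma_t(z-x)\lesssim t^{-d/2}e^{-|x-y|/\sqrt t}e^{|z-y|/\sqrt t}$. Therefore
\[
k_{2t}(x,y)=\int k_t(y,z)k_t(z,x)\,dz\lesssim t^{-d/2}e^{-|x-y|/\sqrt t}\,\Phi(t),
\]
and the lemma follows.
\end{proof}

The second lemma attaches a time scale to each point. This is the only place where we need $b\ge1$.

\begin{lemma}\label{lem:T}
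There is $c>0$, depending only on $A$, with the following property. For each $x\in\R^d$ there is $T=T(x)\in(0,\infty)$ such that
\begin{align}
V(y)&\le4A/T&&\text{for }|y-x|\le c\sqrt T,\label{eq:T1}\\
u(t,x)&\lesssim\sqrt{T/t}&&\text{for }t>0.\label{eq:T2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:duh},
\[
u(t,\cdot)=H_{t/2}\big(u(t/2,\cdot)\big)-\int_0^{t/2}H_s\big(Vu(t-s,\cdot)\big)\,ds.
\]
Here $0\le Vu(t-s,\cdot)\le2A/t$, by \eqref{eq:A} with $\alpha=1$. Since $\|\nabla H_sg\|_\infty\le s^{-1/2}\|g\|_\infty$, we obtain
\begin{equation}\label{eq:lip}
|u(t,x)-u(t,y)|\le C_2|x-y|/\sqrt t,\qquad C_2=\sqrt2\,(1+2A).
\end{equation}
Put $c=1/(4C_2)$. If $u(T,x)\ge1/2$, then $u(T,\cdot)\ge1/4$ on $B(x,c\sqrt T)$, so \eqref{eq:A} implies \eqref{eq:T1}. As $V$ is not identically zero, this cannot happen for arbitrarily large $T$. By continuity we can thus choose $T$ with $u(T,x)=1/2$, and \eqref{eq:T1} holds for this $T$.

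For integers $n\ge1$ the Markov property and \eqref{eq:lip} give
\[
u((n+1)T,x)=\E_x\big[e_V(T)u(nT,X_T)\big]\le\tfrac12u(nT,x)+C_2\sqrt{d/n}.
\]
So the numbers $\beta_n=\sqrt n\,u(nT,x)$ satisfy $\beta_{n+1}\le2^{-1/2}\beta_n+C_2\sqrt{2d}$. Hence $\beta_n\lesssim1$, and \eqref{eq:T2} follows because $u\le1$ and $u$ is non-increasing in $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
We start with $p=1$. By \eqref{eq:dual} we have to bound $\int_0^\infty F(t,x)\,dt/t$ uniformly in $x$, where
\[
F(t,x)=t^ae^{-tL}(V^a)(x)=\int(tV(y))^ak_t(x,y)\,dy.
\]
Fix $x$ and let $T=T(x)$. Lemma \ref{lem:ker} shows that $F\lesssim1$. The semigroup property and \eqref{eq:T2} improve this to
\[
F(t,x)=2^ae^{-tL/2}\big(F(t/2,\cdot)\big)(x)\lesssim u(t/2,x)\lesssim\sqrt{T/t}.
\]
On the other hand, using \eqref{eq:T1} inside $B(x,c\sqrt T)$ and Lemma \ref{lem:ker} outside this ball, we get
\[
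F(t,x)\lesssim(t/T)^a+\int_{|w|>c\sqrt{T/t}}e^{-|w|}\,dw\lesssim(t/T)^a.
\]
The first bound for $t\ge T$ and the second for $t\le T$ give $\|R_V^a\|_1\lesssim1$.

Next let $p=\infty$. For $a=b$ there is nothing to prove. For $a<b$ we use \eqref{eq:A} and the substitution $s=tV(x)$ to obtain
\[
\Gamma(a)R_V^a\ind{}(x)\le\int_0^\infty\min(1,As^{-b})\,s^{a-1}\,ds\lesssim1.
\]

Finally, for $1<p<\infty$ H\"older's inequality gives $(R_V^af)^p\le(R_V^a\ind{})^{p-1}R_V^a(f^p)$, so the two endpoint bounds imply $\|R_V^a\|_p\lesssim1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Given $a>0$, let $b=\max(a,1)$. By Theorem \ref{thm:linf} the operator $R_V^b$ is bounded on $L^\infty$, and Theorem \ref{thm:D} applies.
\end{proof}

\end{document}
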